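# A short proof of the Bonatti–Gogolev–Potrie theorem, without perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti, Gogolev and Potrie constructed robustly transitive, stably ergodic, partially hyperbolic diffeomorphisms with no iterate homotopic to the identity, on 3-manifolds that carry Anosov flows. We show that a Dehn twist along a short geodesic, followed by a long stretch of the geodesic flow, already has all these properties. This gives a short proof of their theorem that uses no blenders and no perturbation or density theorems.

## 1. Introduction

A diffeomorphism $f$ of a closed Riemannian 3-manifold is *absolutely partially hyperbolic* if there are a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ into line fields and constants $a<1<b$ such that, at every point,
$$\|Df|_{E^s}\|<a<\|Df|_{E^c}\|<b<\|Df|_{E^u}\|.$$
It is *accessible* if any two points are joined by a finite chain of arcs tangent to $E^s$ or $E^u$. It is *robustly transitive* if every $C^1$-nearby diffeomorphism, volume preserving or not, has a dense orbit. A volume preserving $f$ is *stably ergodic* if every $C^1$-nearby volume preserving $C^2$ diffeomorphism is ergodic.

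The following result disproved a classification conjecture of Pujals.

**Theorem A** ([BGP, Theorem 1.1]). *There exist a closed orientable 3-manifold $M$ admitting an Anosov flow and an absolutely partially hyperbolic diffeomorphism $f$ of $M$ such that $f$ is volume preserving, robustly transitive and stably ergodic, and no $f^n$ with $n>0$ is homotopic to the identity.*

### The map

Fix a smooth function $\rho:\mathbb R\to[0,1]$ with $\rho=0$ on $(-\infty,-1]$, $\rho=1$ on $[1,\infty)$ and $\rho'(0)=1$.

Let $\Sigma$ be a closed connected oriented hyperbolic surface with a nonseparating simple closed geodesic $\gamma$ of length $\ell\le1$. Every such $\ell>0$ occurs: double a pair of pants with boundary lengths $\ell$. By the collar lemma, $\gamma$ has an embedded collar of half-width greater than $1$, with metric
$$dr^2+\cosh^2 r\,dy^2,\qquad y\in\mathbb R/\ell\mathbb Z,$$
where $r$ is the signed distance to $\gamma$. For both facts see [Bu, Chapters 3 and 4].

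Let $M=T^1\Sigma$, with projection $\pi:M\to\Sigma$ and geodesic flow $\phi_t$. We also write $r$ for $r\circ\pi$. Over the collar, let $\kappa_t$ be the flow on $M$ induced by the isometries $y\mapsto y+t$. Define
$$h(x)=\kappa_{\ell\rho(r(x))}(x)\ \text{ over the collar},\qquad h(x)=x\ \text{ elsewhere}.$$
Since $\kappa_\ell=\mathrm{id}$, this map is smooth. Replacing $\rho$ by $-\rho$ gives its inverse.

**Theorem B.** *There is $\ell_0>0$, depending only on $\rho$, with the following property. If $\ell<\ell_0$, there are a $C^1$-neighbourhood $\mathcal N$ of $h$ and a number $T_0$ such that every diffeomorphism*
$$g=\phi_T\circ k,\qquad k\in\mathcal N,\quad T\ge T_0,$$
*is absolutely partially hyperbolic, topologically mixing and accessible. For every $T\ge T_0$, the map $f=\phi_T\circ h$ satisfies Theorem A.*

### Earlier proofs

The earlier proofs of Theorem A have two stages. One builds a conservative partially hyperbolic map in a suitable homotopy class, and then one perturbs it.

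In [BGP] there are several perturbations. One gives stable ergodicity, through the density theorems of [BMVW] or [HHU]. Another creates a blender. A third creates periodic points on an invariant circle and connects them to the blender, so that the criterion of Bonatti and Díaz [BDV, Proposition 7.4] applies.

Bonatti, Gogolev, Hammerlindl and Potrie [BGHP] recast the first stage as a transversality criterion and realized every mapping class of the surface. They also record a short variant due to Flaminio. A more general realization theorem is in [BM, Appendix B]. In [BGHP], stable ergodicity again comes from a perturbation. Robust transitivity comes from the blender argument for reducible classes, and from a separate argument (§5.6) for pseudo-Anosov classes.

Today the second stage can also be handled by quoting general theorems, each with a substantial proof:

- Yang [Y] uses entropy to derive robust transitivity from volume preservation, accessibility and a nonzero center exponent.
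- Crovisier and Potrie [CP] prove that robust transitivity is open and dense among conservative partially hyperbolic maps with one-dimensional center.
- Fenley and Potrie [FP] use the theory of transverse foliations to prove that all conservative partially hyperbolic maps of $T^1\Sigma$ are ergodic.

### What is new

We remove the second stage, and we use none of these general theorems. The new observation is that the twist itself supplies the hyperbolicity for which the blender was needed. A twist is a shear, so it shortens a diagonal direction. This makes the center direction contract on a ball *whose size does not depend on $T$*. For large $T$ the stable and unstable leaves follow horocycles, so they all visit this ball, and robust transitivity follows directly. To my knowledge, robust transitivity of the unperturbed map has not been proved before.

The first stage reduces to one identity, $Dh=I+\ell N$ with $N^2=0$. It yields volume preservation, the invariant cones and the contracting ball.

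Several ideas are borrowed. The map $h$ is essentially the conservative twist of [BGP]. Long flow times are used in [BPP, BGP, BGHP]. The nested arcs of Section 5 go back to Mañé [M] and to Pujals and Sambarino [PS]. The accessibility argument is in the spirit of [GPS].

### Results we quote

**(Q1) Cone criterion** [BDV, Appendix B]. In a continuous frame, let $\mathcal C=\{v:|v_1|\ge|(v_2,v_3)|\}$. Suppose $Dg$ maps $\mathcal C\setminus\{0\}$ into the interior of $\mathcal C$. Then there is a continuous invariant splitting into a line field contained in $\mathcal C$ and a plane field meeting $\mathcal C$ only in $0$.

**(Q2) Stable manifold theorem** [HPS]. For a $C^1$ partially hyperbolic diffeomorphism, $E^s$ and $E^u$ are uniquely integrable. We call their integral curves stable and unstable leaves.

**(Q3) Hedlund's theorem** [H]. The horocycle flows of a closed hyperbolic surface are minimal, that is, every orbit is dense.

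**(Q4) Ergodicity criterion** [BW, Corollary 0.2], [HHU]. An accessible, volume preserving, $C^2$ partially hyperbolic diffeomorphism with $\dim E^c=1$ is ergodic.

We use (Q4) only in the last step. The proofs in [BGP, BGHP] also rely on a criterion of this kind, inside the density theorems they quote.

## 2. The derivative of the twist

Write $M=\Gamma\backslash \mathrm{PSL}_2(\mathbb R)$. The left-invariant fields
$$U=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad X=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\0&0\end{pmatrix}$$
generate the unstable horocycle flow, the geodesic flow and the stable horocycle flow. Declare this frame positively oriented and orthonormal. This gives $M$ an orientation, a metric and a volume.

We write tangent vectors in this frame as $v=(v_u,v_c,v_s)$, put $v_{cs}=(v_c,v_s)$, and write derivatives as matrices. Thus
$$D\phi_T=\operatorname{diag}(e^T,1,e^{-T}),$$
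so $\phi_t$ is a volume preserving Anosov flow. At a unit vector $x\in M$, the field $X$ projects to $x$, while $U$ and $S$ project orthogonally to $x$. Hence $v_c=\langle D\pi(v),x\rangle$.

Let $K$ be the generator of $\kappa_t$. This flow comes from orientation preserving isometries, so it preserves the frame. The chain rule therefore gives
$$Dh=I+\ell N,\qquad Nv=\rho'(r)\,dr(v)\,K, \tag{1}$$
with $N=0$ outside $\{|r|\le1\}$.

**Lemma 1.** *We have $N^2=0$, and $\|N\|\le C$ for a constant $C\ge1$ depending only on $\rho$. At some point $o\in M$, the central entry of $N$ is $-1/2$.*

*Proof.* Since $dr(K)=0$, we have $N^2=0$.

Lift $N$ to the strip $\{|r|\le1\}\subset T^1\mathbb H^2$ about a fixed geodesic. There its formula involves neither $\Sigma$ nor $\ell$. Its matrix is invariant under the translations along that geodesic, which act cocompactly on the strip. This gives $C$.

Let $o=(\partial_r-\partial_y)/\sqrt2$, based at a point of $\gamma$. At $o$,
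$$(NX)_c=\rho'(0)\,dr(o)\,\langle\partial_y,o\rangle=-\tfrac12.\qquad\square$$

Put $\ell_0=1/(20C^2)$. Fix $\Sigma$ with $\ell<\ell_0$, and set $\varepsilon=C\ell$. Then
$$\varepsilon<\tfrac1{20},\qquad 20\varepsilon^2<\ell,\qquad \|(Dh)^{\pm1}-I\|\le\varepsilon.$$

From now on $g=\phi_T\circ k$, where $k$ is a $C^1$ diffeomorphism that need not preserve volume. A statement holds *eventually* if it holds for all $k$ in some $C^1$-neighbourhood of $h$ and all $T$ above some threshold. We will impose finitely many such conditions, and together they define $\mathcal N$ and $T_0$. Writing $A=Dg$ and $B=Dk$, the first conditions are
$$\|B^{\pm1}-I\|\le2\varepsilon,\qquad 2e^{-T}\le\varepsilon. \tag{2}$$
In particular $\|B^{\pm1}\|\le1.1$ and $e^T\ge40$.

## 3. Partial hyperbolicity and the contracting ball

**Lemma 2.** *Under (2), $g$ is absolutely partially hyperbolic, with*
$$\|Dg|_{E^s}\|\le3e^{-T},\qquad \tfrac13\le\|Dg|_{E^c}\|\le2,\qquad \|Dg|_{E^u}\|\ge \tfrac12e^T. \tag{3}$$
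*The lines $E^u$ and $Dk(E^s)$ have slope at most $3e^{-T}$ relative to $U$ and $S$ respectively. On $E^{cs}=E^s\oplus E^c$ we have*
$$|v_u|\le3\varepsilon|v|. \tag{4}$$

*Proof.* Let $\mathcal C=\{|v_u|\ge|v_{cs}|\}$. Every vector satisfies $|(Av)_{cs}|\le1.1|v|$. If $v\in\mathcal C$, then
$$|(Av)_u|\ge e^T\big(\tfrac1{\sqrt2}-2\varepsilon\big)|v|\ge\tfrac12e^T|v|.$$
So $A$ maps $\mathcal C$ into the cone of slope $3e^{-T}$ about $U$. Now (Q1) gives an invariant splitting $E^u\oplus E^{cs}$, and $E^u$ has the stated slope and expansion.

If $0\ne v\in E^{cs}$, then $Av\notin\mathcal C$, so $|Av|\le\sqrt2\,|(Av)_{cs}|\le2|v|$. It follows that $|(Bv)_u|\le2e^{-T}|v|$. With (2), this gives (4).

The same argument, with $U$ and $S$ exchanged, applies to
$$k\circ g^{-1}\circ k^{-1}=\phi_{-T}\circ k^{-1}.$$
Conjugating back by $k$ changes rates by a factor of at most $1.21$. We obtain a $g$-invariant splitting $E^s\oplus E^{cu}$, where $Dk(E^s)$ has the stated slope, and
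$$|Dg^{-1}v|\ge \tfrac13e^T|v|\ \text{ on }E^s,\qquad |Dg^{-1}v|\le3|v|\ \text{ on }E^{cu}.$$

Vectors outside $E^{cs}$ grow without bound under forward iteration, so $E^s\subset E^{cs}$. Likewise $E^u\subset E^{cu}$. The line field $E^c=E^{cs}\cap E^{cu}$ completes the splitting, and (3) holds. $\square$

**Lemma 3.** *There are a neighbourhood of $o$ and a constant $\lambda<1$, both independent of $k$ and $T$, such that eventually $\|Dg|_{E^{cs}}\|\le\lambda$ on this neighbourhood.*

*Proof.* By Lemma 1, the middle row of $Dh(o)$ has squared norm at most
$$1-\ell+\varepsilon^2<1-19\varepsilon^2.$$
By continuity, $|(Bv)_c|^2\le(1-19\varepsilon^2)|v|^2$ on a fixed neighbourhood of $o$, for all $k$ near $h$. Also $(Av)_c=(Bv)_c$, and $|(Av)_s|\le\varepsilon|v|$ by (2). For $v\in E^{cs}$ based in this neighbourhood, apply (4) to $Av$:
$$(1-9\varepsilon^2)|Av|^2\le|(Av)_{cs}|^2\le(1-18\varepsilon^2)|v|^2.\qquad\square$$

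## 4. Leaves follow horocycles

Let $U_g$ be the vector field spanning $E^u$ with $(U_g)_u=1$. Let $S_g$ be the vector field spanning $E^s$ with $(BS_g)_s=1$. Both have norm at most $2$, and by (Q2) they generate continuous flows $u^g_t$ and $s^g_t$.

As $k\to h$ and $T\to\infty$, the slope bounds in Lemma 2 show that $U_g\to U$ and $S_g\to h^*S$ uniformly. The limit fields are smooth; call their flows $u_t$ and $s_t$. Gronwall's inequality gives
$$u^g_t\to u_t,\qquad s^g_t\to s_t,\qquad\text{uniformly on }M\text{ and for bounded }t. \tag{5}$$
Both limit flows are minimal by (Q3), since $h$ conjugates $s_t$ to the stable horocycle flow.

For any minimal flow on $M$, finitely many time translates of a nonempty open set cover $M$. Therefore:

$(\ast)$ *All sufficiently long orbit segments of a minimal flow meet a given nonempty open set.*

**Lemma 4.** *For each ball in $M$ there is $R>0$ such that, eventually, every stable or unstable arc of length at least $R$ meets the ball.*

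*Proof.* By $(\ast)$, all orbit segments of $u_t$ and $s_t$ of some duration $R_0$ meet the concentric ball of half the radius. By (5), eventually all orbit segments of $u^g_t$ and $s^g_t$ of duration $R_0$ meet the original ball. Take $R=2R_0$. $\square$

## 5. Topological mixing

Let $Q(a)$ be the closed ball of radius $a$ about $o$. Take normal coordinates $(t,w)\in\mathbb R\times\mathbb R^2$ at $o$, with axes tangent to $U,X,S$. By Lemmas 2 and 3 and the continuity of the frame, we can fix $\eta>0$, independent of $k$ and $T$, so that eventually the following hold on $Q(20\eta)$:

- $\|Dg|_{E^{cs}}\|\le\lambda$;
- $|dw|\le\frac12|dt|$ on $E^u$, and $|dt|\le\frac12|dw|$ on $E^{cs}$;
- Euclidean and Riemannian norms differ by a factor of at most $2$.

The next lemma is the usual local product structure. We include the proof to show that it is uniform and does not require $E^{cs}$ to be integrable.

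**Lemma 5.** *If $x,z\in Q(\eta)$, then some path tangent to $E^{cs}$, of length at most $12\eta$, joins $x$ to the unstable leaf of $z$.*

*Proof.* We use Euclidean norms. The leaf contains a graph $w=\psi(t)$, $|t|\le8\eta$, passing through $z$, with $|\psi'|\le\frac12$. Put $P(t,w)=w-\psi(t)$. Then $|P(x)|=|P(x)-P(z)|\le3\eta$. For $v\in E^{cs}$,
$$|dP(v)|\ge\tfrac34|dw(v)|\ge\tfrac12|v|.$$
So on $Q(8\eta)$ there is a continuous vector field $Z$ in $E^{cs}$ with $dP(Z)\equiv-P(x)$ and $|Z|\le6\eta$. By Peano's theorem, $Z$ has an integral curve starting at $x$ and defined for unit time. At its endpoint $P=0$, so it ends on the graph. Its Riemannian length is at most $12\eta$. $\square$

Take $R\ge\eta$ from Lemma 4 for the ball $Q(\eta/2)$. Since $R$ and $\eta$ do not depend on $T$, eventually
$$e^T\eta/6\ge R. \tag{6}$$

**Proposition 6.** *Eventually, every unstable leaf of $g$ is dense and $g$ is topologically mixing.*

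*Proof.* **Step 1.** *Every stable arc $J$ of length at least $R$ contains a point $q$ with $g^{-n}(q)\in Q(\eta)$ for all $n\ge0$.*

The arc $J$ meets $Q(\eta/2)$, so it contains a compact subarc $J_0\subset Q(\eta)$ of length $\eta/2$. By (3) and (6), $g^{-1}(J_0)$ again has length at least $R$. Repeating, we get compact arcs $J_n\subset Q(\eta)$ with $J_{n+1}\subset g^{-1}(J_n)$. Take $q$ in the intersection of the nested arcs $g^n(J_n)$.

**Step 2.** *Such a point $q$ lies in the closure of every unstable leaf $L$.*

The unstable leaf $g^{-n}(L)$ meets $Q(\eta)$. By Lemma 5, a path tangent to $E^{cs}$ of length at most $12\eta$ joins $g^{-n}(q)$ to it. Apply $g$ to this path $n$ times. Inductively, before each application the path starts in $Q(\eta)$ and has length at most $12\eta$. So it lies in $Q(20\eta)$, and $g$ multiplies its length by at most $\lambda$. Hence
$$\operatorname{dist}(q,L)\le12\eta\,\lambda^n\qquad\text{for every }n.$$

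**Step 3.** Let $V$ be a nonempty open set. For some $m$, the open set $g^{-m}(V)$ contains a stable arc of length $R$. By Steps 1 and 2, it meets every unstable leaf. Since $g$ permutes these leaves, $V$ also meets every unstable leaf. Thus the flow $u^g_t$ is minimal.

If $V'$ is another nonempty open set, then $g^n(V')$ contains unstable arcs whose lengths tend to infinity. By $(\ast)$, it meets $V$ for all large $n$. $\square$

## 6. Accessibility

**Proposition 7.** *Eventually, $g$ is accessible.*

*Proof.* Fix $x_0$ outside $\{|r|\le1\}$. All unstable leaves are dense, so it suffices to show that the set of points accessible from $x_0$ has nonempty interior. This set contains the image of the continuous map
$$F_g(a,b,c)=u^g_c\circ s^g_b\circ u^g_a(x_0).$$
By (5), $F_g$ converges locally uniformly to $F(a,b,c)=u_c\circ s_b\circ u_a(x_0)$. Near $x_0$ we have $h^*S=S$, so for small $a,b,c$,
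$$F(a,b,c)=x_0\,e^{aU}e^{bS}e^{cU}=x_0\begin{pmatrix}1+bc&b\\a+c+abc&1+ab\end{pmatrix}.$$
When $b\ne0$, the parameters $a,b,c$ are smooth functions of the matrix entries. So $F$ is a diffeomorphism from a neighbourhood of some closed ball $D\subset\mathbb R^3$ onto an open subset of $M$. Let $p_0$ be the center of $D$ and $2\delta$ its radius.

Eventually $G=F^{-1}\circ F_g$ is defined on $D$ and moves points by at most $\delta$. If $|z-p_0|\le\delta$, then $p\mapsto z+p-G(p)$ maps $D$ into itself. By Brouwer's theorem it has a fixed point, and there $G(p)=z$. So $G(D)$ contains a ball, and $F_g(D)$ has nonempty interior. $\square$

## 7. Proof of Theorems A and B

Lemma 2 and Propositions 6 and 7 give $\mathcal N$ and $T_0$ as in Theorem B. The manifold $M$ is closed and orientable, and it carries the Anosov flow $\phi_t$. Fix $T\ge T_0$ and let $f=\phi_T\circ h$. This map is smooth and absolutely partially hyperbolic.

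*Volume.* By (1) and $N^2=0$, we have $\det Dh=1$. Also $\det D\phi_T=1$, so $f$ preserves volume.

*Homotopy.* The map $f^n$ is homotopic to $h^n$. Moreover $\pi\circ h=\tau\circ\pi$, where $\tau(r,y)=(r,y+\ell\rho(r))$ is a Dehn twist along $\gamma$. Since $\gamma$ is nonseparating, some closed curve $\beta$ crosses it exactly once. For $n>0$,
$$\tau^n_*[\beta]=[\beta]\pm n[\gamma]\ne[\beta]\quad\text{in }H_1(\Sigma;\mathbb Z).$$
The map $\pi_*$ is onto in first homology, because the fibres of $\pi$ are connected. So $h^n$ acts nontrivially on $H_1(M;\mathbb Z)$, and $f^n$ is not homotopic to the identity.

*Robust transitivity and stable ergodicity.* The set $\{\phi_T\circ k:k\in\mathcal N\}$ is a $C^1$-neighbourhood of $f$. All its elements are topologically mixing, so $f$ is robustly transitive. All its elements are also accessible and partially hyperbolic with one-dimensional center. By (Q4), those that are $C^2$ and volume preserving are ergodic, so $f$ is stably ergodic. $\blacksquare$
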